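\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{const}{Construction}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Exact Values and Density of $q$-Covering Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cC_q(n,k,r)$ be the least number of $k$-dimensional subspaces of $\F_q^n$ needed to cover all the $r$-dimensional subspaces. We give a construction which extends Etzion's covering for $(n,k,r)=(2k,k,2)$ to a range of parameters, and we prove a matching lower bound for $r=2$. For every $q$ and $n/2\le k<2n/3$,
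$$
\cC_q(n,k,2)=q^{2(n-k)}+q^{n-k}+1+(q^2+q)\frac{q^{2n-3k}-1}{q-1}
$$
up to an error smaller than $q^{3n-5k+c}$, where $c$ is an absolute constant. Thus the formula is exact once $5k\ge 3n+c$. We also show that the density of an optimal $q$-covering design tends to $1$ as $q^{n-k}$ grows, uniformly in $k$ and $r$. Twelve upper bounds in the tables for $q=2$ and $n\le10$ are improved.
\end{abstract}

\section{Introduction}

Fix a prime power $q$ and write $\cG_q(n,k)$ for the set of $k$-dimensional subspaces of $\F_q^n$. Its size is the Gaussian coefficient $\gauss{n}{k}$, and we abbreviate $\theta_i=(q^i-1)/(q-1)$. A subset of $\cG_q(n,k)$, whose members are called \emph{blocks}, is a \emph{$q$-covering design} $\C_q(n,k,r)$ if every $r$-dimensional subspace lies in some block. The smallest possible number of blocks is $\cC_q(n,k,r)$.

These numbers were studied in~\cite{EtVa} as $q$-analogs of the classical covering numbers. They had appeared earlier in projective geometry, where the dual objects are sets of subspaces blocking all the subspaces of a larger dimension~\cite{BeUe,EiMe,Met}. Using lifted maximum rank distance codes, Etzion~\cite{Etz} proved that
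\begin{equation}\label{eq:etzion}
\cC_2(2k,k,2)\le 2^{2k}+6(2^k-1)\qquad(k\ge3),
\end{equation}
and observed that this is asymptotically optimal. He asked for better coverings in several cases with $r=2$ and $n/2<k<2n/3$, and for the best density attainable for general $k$ and $r$.

We extend both the construction behind (\ref{eq:etzion}) and its optimality. The construction (Theorem~\ref{thm:upper}) works for all $q$ and $r$. For $r=2$ it is optimal up to a small error whenever $2k-n$ is large, and exactly optimal when $5k\ge3n+c$ (Theorem~\ref{thm:main}). As far as we know, the only nontrivial values of $\cC_q(n,k,2)$ previously determined for $k<2n/3$ are $\cC_q(5,3,2)$~\cite{EiMe} and those given by $q$-analogs of Steiner systems~\cite{BEOVW,KSS}. Asymptotic optimality is extended to all $k$ and $r$, provided only that $q^{n-k}$ tends to infinity, and this condition cannot be dropped (Theorem~\ref{thm:density}). We do not decide whether (\ref{eq:etzion}) itself is exact for large $k$.

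Section~\ref{sec:known} collects the earlier bounds. The construction is given in Section~\ref{sec:const} and the lower bound in Section~\ref{sec:lines}. Section~\ref{sec:density} deals with the density, Section~\ref{sec:tables} lists the new numerical bounds, and Section~\ref{sec:conclusion} describes what remains open. Throughout, $1\le r\le k<n$ and
$$
m=n-k,\qquad Q=q^m .
$$

\section{Known Bounds}\label{sec:known}

Counting $r$-dimensional subspaces gives the \emph{covering bound}
\begin{equation}\label{eq:covering}
\cC_q(n,k,r)\ \ge\ \gauss{n}{r}\Big/\gauss{k}{r}\ =\ \prod_{i=0}^{r-1}\frac{q^{n-i}-1}{q^{k-i}-1}\ \ge\ Q^r .
\end{equation}
The \emph{density} $\Delta_q(n,k,r)$ is the ratio of $\cC_q(n,k,r)$ to $\gauss{n}{r}/\gauss{k}{r}$. In the other direction, the $k$-dimensional subspaces through a fixed $(k-r)$-dimensional subspace form a covering. Hence, for $w\ge0$,
\begin{equation}\label{eq:trivial}
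\cC_q(k+w,k,r)\le\gauss{r+w}{r}\le\kappa_q\,q^{rw},\qquad \kappa_q=\prod_{i\ge1}(1-q^{-i})^{-1}<4 .
\end{equation}
The next two theorems are needed only in Section~\ref{sec:density}.

\begin{theorem}[\cite{EtVa}]\label{thm:rec}
$\cC_q(n,k,r)\le q^{n-k}\,\cC_q(n-1,k-1,r-1)+\cC_q(n-1,k,r)$.
\end{theorem}

\begin{theorem}[\cite{BlEt}]\label{thm:BE}
If $q$, $k$ and $r$ are fixed, then $\Delta_q(n,k,r)\to1$ as $n\to\infty$.
\end{theorem}

When $k$ is close to $n$, normal spreads are optimal.

\begin{theorem}[\cite{BeUe}]\label{thm:BU}
If $n\ge(r+1)m$, then $\cC_q(n,k,r)=(Q^{r+1}-1)/(Q-1)$.
\end{theorem}

For $r=2$ this settles $k\ge2n/3$. For $n/2<k<2n/3$, the Sch\"onheim bound of~\cite{EtVa} gives roughly $Q^2+Q+q^{2n-3k}$. Exact values beyond Theorem~\ref{thm:BU} were found for $m=2$ by Eisfeld and Metsch~\cite{EiMe} and by Metsch~\cite{Met}, and further constructions for $m=2$ are given in~\cite{KNS}. Pavese~\cite{Pav} extended the case $k=4$ of (\ref{eq:etzion}) to all $q$. For $k=3$, Cossidente and Pavese obtained $\cC_q(6,3,2)\le q^6+(q^2+q)\theta_3-1$; see~\cite[Section~3]{Pav}.

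\section{Coverings from an Extension Field}\label{sec:const}

We start from the covering of Theorem~\ref{thm:BU}, move it to a space of smaller dimension, and repair the members which become too large. For $m=2$ the constructions in~\cite{EiMe,Met} also start from a normal spread, and a similar method for sets is the induced covering of~\cite{GKP}.

\begin{const}\label{con:field}
Let $\phi:\F_q^n\to\F_Q^{r+1}$ be $\F_q$-linear. For each $\F_Q$-hyperplane $H$ of $\F_Q^{r+1}$, the subspace $\phi^{-1}(H)$ has dimension $k+w(H)$ for some $w(H)\ge0$. Take an optimal design $\C_q(k+w(H),k,r)$ in each $\phi^{-1}(H)$, and form the union of these designs.
\end{const}

Any $r$ vectors of $\F_Q^{r+1}$ lie in a hyperplane. Therefore the union is a design $\C_q(n,k,r)$, and
\begin{equation}\label{eq:field}
\cC_q(n,k,r)\le\sum_H\cC_q(k+w(H),k,r).
\end{equation}
We now choose $\phi$ with the help of a scattered subspace, in the sense of~\cite{BlLa}.

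\begin{theorem}\label{thm:upper}
Let $j=(r+1)m-n$. If $0\le j\le m\lfloor (r+1)/2\rfloor$, then
$$
\cC_q(n,k,r)\le\frac{Q^{r+1}-1}{Q-1}+q\,\theta_r\,\theta_j .
$$
\end{theorem}

\begin{proof}
Consider the vectors $(x_1,x_1^q,x_2,x_2^q,\ldots)$ of $\F_Q^{r+1}$, with last coordinate $0$ if $r$ is even. They form an $\F_q$-subspace of dimension $m\lfloor(r+1)/2\rfloor$. Let $L$ be a $j$-dimensional subspace of it. If $v\ne0$ and $\beta v$ both lie in $L$, then $\beta^q=\beta$. Hence exactly $\theta_j$ one-dimensional $\F_Q$-subspaces meet $L$ nontrivially, each of them in dimension $1$ over $\F_q$.

Take orthogonal complements with respect to $\mathrm{Tr}_{\F_Q/\F_q}(u\cdot v)$, and let $\phi$ be an isomorphism onto the $n$-dimensional space $L^\perp$. The hyperplane $H=(\F_Qa)^\perp$ meets $L^\perp$ in $(L+\F_Qa)^\perp$, so $w(H)=\dim(L\cap\F_Qa)$. Thus $w(H)=1$ for $\theta_j$ hyperplanes and $w(H)=0$ for the others. By (\ref{eq:trivial}), $\cC_q(k+1,k,r)\le\theta_{r+1}=1+q\theta_r$. Now apply (\ref{eq:field}).
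\end{proof}

For $r=2$ and $r=3$ the theorem applies to every $k\ge n/2$ not settled by Theorem~\ref{thm:BU}. For $m=2$ the bound of~\cite{Met} is at least as good where it applies. At the endpoint $n=2k$, $r=2$, we can drop $Q+1$ blocks and recover (\ref{eq:etzion}) for every $q$.

\begin{cor}\label{cor:2k}
$\cC_q(2k,k,2)\le q^{2k}+(q^2+q)\theta_k$ for $k\ge3$.
\end{cor}

\begin{proof}
Here $L=\{(x,x^q,0):x\in\F_Q\}$, and $L^\perp$ contains the $k$-dimensional space $V_0=\{(0,0,z):z\in\F_Q\}$. The $Q^2$ hyperplanes not containing $V_0$ give one block each. The other hyperplanes meet $L^\perp$ in $V_0$ or in one of $\theta_k$ spaces $W\supset V_0$ of dimension $k+1$. Match these spaces $W$ with the hyperplanes of $V_0$, and cover $W$ by its hyperplanes through a $(k-2)$-dimensional subspace of its partner. This uses $V_0$ and $q^2+q$ other blocks, one of which contains the partner. Every hyperplane of $V_0$ now lies in a block other than $V_0$, so $V_0$ can be omitted.
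\end{proof}

\section{On the Value of $\cC_q(n,k,2)$}\label{sec:lines}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $q$ be a prime power, let $k\ge2$ and $n/2\le k<2n/3$, and put
$$
M=q^{2(n-k)}+q^{n-k}+1+(q^2+q)\,\theta_{2n-3k}.
$$
Then
$$
M-q^{3n-5k+c}<\cC_q(n,k,2)\le M .
$$
In particular, $\cC_q(n,k,2)=M$ whenever $5k\ge3n+c$.
\end{theorem}

For example, $\cC_2(8\ell,5\ell,2)=2^{6\ell}+2^{3\ell}+6\cdot2^\ell-5$ for all large $\ell$. In the whole range, the error is at most $q^{c-(2k-n)}$ times the last term of $M$.

The upper bound is Theorem~\ref{thm:upper}. For the lower bound we show that most vectors lie on exactly $Q+1$ blocks, and that these sets of blocks behave like lines of a projective plane. Two such sets cut the space into $Q^2$ subspaces, called cells. Some cells must be larger than the minimum, and the vectors of a large cell must lie on additional blocks. Counting these incidences gives the theorem.

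Put $V=\F_q^n$, $h=2k-n$, $j=2n-3k$ and $J=q^j$, so that
$$
Q=Jq^h,\qquad q^k=Qq^h,\qquad Q^2=Jq^k,\qquad |V|=Qq^k .
$$
In this section $O(x)$ denotes a quantity of absolute value at most $q^{c'}x$, for an absolute constant $c'$. Fix an optimal design $\C_q(n,k,2)$, with $N=Q^2+Q+1+t$ blocks. We have to prove that
\begin{equation}\label{eq:goal}
t\ge(q^2+q)\theta_j-O(Jq^{-h}).
\end{equation}
For bounded $h$ this follows from $N\ge Q^2$. So we assume that $h$ exceeds a sufficiently large absolute constant. Any two blocks meet in dimension at least $h$.

Let $\lambda(x,y)\ge1$ be the number of blocks containing the vectors $x$ and $y$. Let $\deg(x)=\lambda(x,x)$ and $s(x)=\deg(x)-Q$. Then
\begin{equation}\label{eq:mass}
\sum_{y\in V}(\lambda(x,y)-1)=s(x)\,q^k .
\end{equation}

\subsection{Pencils}

\begin{lemma}\label{lem:pencil}
Every $x\ne0$ has $s(x)\ge1$. If $s(x)=1$, then the blocks through $x$ contain a common $h$-dimensional subspace $K$, and each vector outside $K$ lies in exactly one of them.
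\end{lemma}

\begin{proof}
The blocks through $x$ cover $V$. Fix one of them, $B$. Each of the others contains at most $q^k-q^h$ of the $Q(q^k-q^h)$ vectors outside $B$, so there are at least $Q$ others. If there are exactly $Q$, then each meets $B$ in dimension $h$ and no two meet outside $B$. This holds for every choice of $B$, which proves the second claim.
\end{proof}

If $s(x)=1$, the set of blocks through $x$ is called a \emph{pencil}, with \emph{centre} $K$. Double counting gives
\begin{equation}\label{eq:total}
\sum_{x\ne0}(s(x)-1)=N(q^k-1)-(Q+1)(|V|-1)=t(q^k-1)-(J-1)q^k .
\end{equation}
Thus $t>0$. By Theorem~\ref{thm:upper}, $t=O(J)$, and in particular $t<Q$. The sum (\ref{eq:total}) is at most $tq^k=O(Jq^k)=O(Q^2)$, and this also bounds the number of nonzero vectors with $s(x)\ge2$.

Let $b$ be the number of pencils and $d_B$ the number of pencils containing the block $B$. Call $B$ \emph{regular} if $d_B\ge Q/2$. Let $\Pi$ be the set of pencils all of whose blocks are regular. Let $V_*$ be the set of vectors, including $0$, which lie in the centres of at least two pencils.

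\begin{lemma}\label{lem:plane}
\begin{enumerate}
\item[(a)] Two distinct pencils share exactly one block. Moreover, $d_B\le Q+1$ and $b\ge Q^2-tQ$.
\item[(b)] Every vector of $V_*$ lies on at least $Q^2/2$ blocks, and $|V_*|=O(1)$. If $d_B\ge1$ and $B$ is not in the pencil $\cP$, then $B$ meets the centre of $\cP$ inside $V_*$.
\item[(c)] Only $O(J)$ blocks are not regular, and $|\Pi|\ge(1-O(q^{-h}))Q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\cP$ be the set of blocks through $x$. If $x$ is in the centre of a pencil $\cP'$, then $\cP'=\cP$. Otherwise $x$ lies in exactly one block of $\cP'$. It follows that $d_BQ\le N-1<Q(Q+2)$. The centres contain $0$ and all the vectors with $s(x)=1$, so $bq^h\ge|V|-tq^k$.

(b) Let $z$ lie in the centres of two pencils whose common block is $B_0$. A pencil not containing $B_0$ shares different blocks with these two, so $z$ lies in its centre as well. There are at least $b-Q-1$ such pencils, and each block is in at most $Q+1$ of them. Hence $\deg(z)\ge b-Q-1\ge Q^2/2$, and (\ref{eq:total}) gives $|V_*|=O(1)$.

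For the last claim take a pencil $\cP'$ containing $B$. A vector of $B$ in the centre of $\cP$ also lies in the common block of $\cP$ and $\cP'$. It therefore lies in two blocks of $\cP'$, and so in the centre of $\cP'$.

(c) By (a), $\sum d_B=b(Q+1)$ and $\sum d_B^2=b(b+Q)$, and $0\le N-b=O(JQ)$. With $\bar d=(b+Q)/(Q+1)\ge 3Q/4$ we get
$$
\sum_B(d_B-\bar d)^2=\frac{\bar d}{Q+1}\,\bigl(bt+Q(N-b)\bigr)=O(JQ^2).
$$
So $O(J)$ blocks are not regular, and they belong to $O(JQ)$ pencils.
\end{proof}

\begin{lemma}\label{lem:pieces}
Let $U$ be a subspace of dimension $m+u$, where $u\in\{h-1,h\}$. There is a pencil in $\Pi$ whose blocks $B$ with $\dim(B\cap U)>u$ contain altogether only $O(Q)$ vectors of $U$.
\end{lemma}

\begin{proof}
A vector outside $V_*$ lies in at most one centre, and $|U|\le Q^2$. So some pencil in $\Pi$ has a centre $K$ with $|K\cap U|=O(1)$. Its blocks satisfy $|B\cap U|\ge q^u$ and $\sum|B\cap U|=|U|+Q|K\cap U|$. Since $|U|=Qq^u$, we get $\sum(|B\cap U|-q^u)=O(Q)$. Finally, $|B\cap U|\le2(|B\cap U|-q^u)$ when $\dim(B\cap U)>u$.
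\end{proof}

\subsection{Stable subspaces}

Put
$$
\rho=\frac{q^2+1}{q-1}\le q+3,\qquad \sigma=2q+10,\qquad \gamma=\frac1{100\sigma}.
$$
A subspace $D$ of dimension at least $h$ is \emph{heavy} if $\sum_{x\in D\setminus V_*}s(x)>\sigma|D|$. If it is not heavy, it is \emph{stable} when it is contained in at least $(1-\gamma)Q$ blocks, and \emph{unstable} otherwise. Let $Y$ be the set of vectors outside $V_*$ which lie in some stable subspace.

If $D$ is stable of dimension $h+w$, then (\ref{eq:mass}) gives $s(x)\ge q^w/2$ for all $x\in D$. As $D$ is not heavy and $|V_*|\le|D|/2$, it follows that
\begin{equation}\label{eq:w}
q^w\le4\sigma .
\end{equation}

\begin{lemma}\label{lem:rigid}
If $D$ is stable and $y\in D\setminus V_*$, then every regular block through $y$ contains $D$.
\end{lemma}

\begin{proof}
Suppose that $F$ is regular, $y\in F$ and $D\not\subseteq F$. At least $|D|/4$ vectors of $D$ lie outside $F\cup V_*$, so one of them, $y'$, has $s(y')\le4\sigma$. At least $Q/2-1$ pencils contain $F$ and do not have $y$ in their centre. In each of them, a block through $y'$ misses $y$. These blocks are distinct, because the pencils share only $F$. Hence $\deg(y')\ge Q/2-1+(1-\gamma)Q$, a contradiction.
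\end{proof}

The next lemma is close to Eisfeld's description of smallest covers of points~\cite{Eis}. Its proof rounds an integer-valued Fourier transform, a device familiar from the idempotent theorem (see~\cite{GrSa}).

\begin{lemma}\label{lem:fourier}
Let $D$ be stable of dimension $h+w$, $w\ge1$, and let $0\ne x\in D$. Then $s(x)\ge q^w+1$. If $w=1$ and $s(x)=q+1$, then there is a $(k-1)$-dimensional subspace $S_x$ such that
\begin{equation}\label{eq:local}
\lambda(x,y)=1+Q\,1_D(y)+q\,1_{S_x}(y)\qquad\text{for all }y\in V .
\end{equation}
In this case at most $q+1$ blocks through $x$ fail to contain $D$, and each of them meets $D$ in a hyperplane of $D$.
\end{lemma}

\begin{proof}
Let $g(y)=\lambda(x,y)-1-Q\,1_D(y)$. This function is invariant under nonzero scalars. It is nonnegative outside $D$ and at least $-\gamma Q-1$ on $D$. By (\ref{eq:w}), its negative values have total absolute value at most $2\gamma q^{w}q^k<q^k/10$.

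Let $\psi$ be a nontrivial additive character of $\F_q$. For a linear form $\xi$ on $V$ put $G(\xi)=q^{-k}\sum_yg(y)\psi(\xi(y))$, and write $U^\perp$ for the annihilator of a subspace $U$. Then $G(0)=s(x)-q^w$, and for $\xi\ne0$
\begin{equation}\label{eq:G}
G(\xi)=\#\{\text{blocks }B:\ x\in B,\ \xi\in B^\perp\}-q^w1_{D^\perp}(\xi).
\end{equation}
So $G$ takes integer values, $|G(\xi)|\le G(0)+1/5$, and $\sum_\xi G(\xi)=Qg(0)=Q(s(x)-1)$. If $s(x)\le q^w$, then $G$ vanishes identically. This gives both $s(x)=q^w$ and $s(x)=1$, which is impossible.

Now let $w=1$ and $s(x)=q+1$. Then $G(0)=1$ and $G$ has values in $\{-1,0,1\}$. Let $\Lambda=\{\xi:G(\xi)=1\}$. By the invariance of $g$,
$$
G(0)-G(\xi)=\frac{q}{q-1}\,q^{-k}\sum_{y\notin\ker\xi}g(y).
$$
For $\xi\in\Lambda$ this sum vanishes, so $\sum_{y\notin\ker\xi}|g(y)|\le q^k/5$. Hence $|G(\xi+\xi')-G(\xi')|\le2/5$ for every $\xi'$. It follows that $\Lambda$ is a subspace and that $G$ is constant on its cosets. Since $\sum G=qQ>0$, no coset has the value $-1$. Thus $G=1_\Lambda$ and $\dim\Lambda=m+1$. Writing $\Lambda=S_x^\perp$ and inverting the transform gives (\ref{eq:local}).

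By (\ref{eq:G}), every block $B$ through $x$ satisfies $B^\perp\subseteq D^\perp\cup S_x^\perp$. A vector space is not the union of two proper subspaces, so $B$ contains $D$ or $S_x$. Applying (\ref{eq:local}) to a vector of $S_x\setminus D$ shows that at most $q+1$ of these blocks contain $S_x$.

Suppose that $B$ does not contain $D$, and take $y\in D\setminus B$. Then $y\notin S_x$, so $q\ge2$ blocks through $x$ miss $y$. Let $B'\ne B$ be one of them. Both $B$ and $B'$ contain $S_x$, so $\dim(B+B')=k+1$. By (\ref{eq:G}), $B^\perp\cap B'^\perp\subseteq D^\perp$. Hence $D\subseteq B+B'$, and $B\cap D$ is a hyperplane of $D$.
\end{proof}

Let $X$ be the set of vectors $x$ with $s(x)=q+1$ which lie in a stable $(h+1)$-dimensional subspace $D_x$ contained in \emph{all} the blocks through $x$. Then $|X|=O(Jq^k)$ and $X\cap V_*=\varnothing$. For a subspace $D$ put
$$
e(D)=\sum_{x\in D\setminus V_*}(s(x)-1).
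$$

\begin{lemma}\label{lem:cost}
If $D$ is stable and $\dim D>h$, then
$$
e(D)\ge\rho\,(|D|-q^h)-\tfrac12|X\cap D|-O(1).
$$
\end{lemma}

\begin{proof}
Let $\dim D=h+w$. If $w\ge2$, then Lemma~\ref{lem:fourier} and (\ref{eq:w}) give $e(D)\ge q^w|D|-O(1)$. This suffices, since $q^{2w}\ge\rho(q^w-1)$. Indeed, for $w=2$ this reads $q^4\ge(q^2+1)(q+1)$, and for $w\ge3$ we have $q^w\ge\rho$.

Let $w=1$, so that $\rho(|D|-q^h)=q|D|+q^h$. Call $x\in D$ \emph{good} if $s(x)=q+1$, and let $\nu$ be the number of nonzero vectors of $D$ which are not good. Then $e(D)\ge q|D|+\nu-O(1)$, so we may assume that $\nu<q^h-1$. Let $a$ be the number of blocks containing $D$. If $a=Q+q+1$, then all the good vectors lie in $X$. In that case $\nu+\frac12|X\cap D|\ge q^h-1$, and we are done. So assume that $a\le Q+q$.

There are more than $q^h$ good vectors, so they do not lie in one hyperplane of $D$. Fix a good vector $x$. It lies in $\theta_h$ two-dimensional subspaces of $D$, and $\nu<(q-1)\theta_h$. So in one of them, $L=\langle x,x'\rangle$, all the nonzero vectors are good. By (\ref{eq:local}), $\lambda(x,x')$ is $Q+1$ or $Q+q+1$.

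Suppose that it is $Q+q+1$. Then every block meeting $L$ nontrivially contains $L$. For any good $y$, the $Q+q+1-a\ge1$ blocks through $y$ which do not contain $D$ meet $D$ in hyperplanes, so they meet $L$ nontrivially. They are therefore exactly the blocks through $x$ which do not contain $D$. Thus all the good vectors lie in one hyperplane of $D$, a contradiction.

Hence $\lambda(x,x')=Q+1$, and exactly $Q+1+(q+1)q$ blocks meet $L$ nontrivially. By Lemma~\ref{lem:fourier}, at least $Q$ of them contain $D$, and all of them meet $D$ in dimension at least $h$. Therefore
$$
\sum_{y\in D\setminus V_*}\deg(y)\ge Q\,|D\setminus V_*|+(q^2+q+1)(q^h-|V_*|).
$$
This gives $e(D)\ge(q^2+q+1)q^h-|D|-O(1)=q|D|+q^h-O(1)$.
\end{proof}

The loss caused by $X$ will be recovered from vectors outside $Y$. For $x\in X$, equation (\ref{eq:local}) shows that $D_x\subseteq S_x$, that $\lambda(x,y)=q+1$ on $S_x\setminus D_x$, and that $\lambda(x,y)=1$ outside $S_x$. Define
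$$
\alpha(y)=q^{1-k}\,\#\{x\in X:\ y\in S_x\setminus D_x\}.
$$

\begin{lemma}\label{lem:alpha}
For $y\ne0$ we have $\alpha(y)\le s(y)$ and $\alpha(y)\le2(s(y)-1)$. Moreover,
$$
\sum_{y\notin Y\cup V_*}\alpha(y)\ge|X|-O(JQ).
$$
\end{lemma}

\begin{proof}
The first inequality follows from (\ref{eq:mass}). If $s(y)=1$, then $\lambda(y,x)\in\{1,Q+1\}$ for all $x$, so $\alpha(y)=0$. This gives the second inequality.

We have $\sum_y\alpha(y)=|X|(1-q^2/Q)=|X|-O(Q)$, and $V_*$ contributes $O(J)$ to this sum. It remains to show that $Y$ contributes $O(JQ)$.

Let $F$ be a block. If $x\in X\cap F$, then every block through $x$ meets $F$ in dimension greater than $h$. Lemma~\ref{lem:pieces} with $U=F$ gives $|X\cap F|=O(Q)$. So only $O(JQ)$ vectors of $X$ lie on blocks which are not regular, and each of them contributes at most $1$.

Now let $x\in X$ lie only on regular blocks. Let $y\in Y\cap S_x$, and let $D$ be a stable subspace containing $y$. At least two blocks contain $x$ and $y$, and by Lemma~\ref{lem:rigid} they contain $D$. Hence $D\subseteq S_x$. By Lemma~\ref{lem:rigid} again, every regular block through $y$ meets $S_x$ in dimension at least $h$. Lemma~\ref{lem:pieces} with $U=S_x$ gives $|Y\cap S_x|=O(Q)$. These vectors $x$ therefore contribute $O(|X|\,Qq^{-k})=O(JQ)$.
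\end{proof}

\subsection{Cells}

Let $\cP,\cP'\in\Pi$ be distinct, with centres $K,K'$ and common block $B_0$. Their \emph{cells} are the $Q^2$ subspaces $B\cap B'$ with $B\in\cP\setminus\{B_0\}$ and $B'\in\cP'\setminus\{B_0\}$. Each vector outside $B_0$ lies in exactly one cell, and each cell meets $B_0$ in $K\cap K'\subseteq V_*$. Hence
\begin{equation}\label{eq:supply}
\sum_{D}(|D|-q^h)=Q^2|K\cap K'|-q^k\ \ge\ (J-1)q^k ,
\end{equation}
where $D$ runs over the cells. The sum is also $O(Q^2)$, so only $O(JQ)$ cells have dimension greater than $h$.

We next show that unstable cells are rare. Let $Z$ be the set of vectors $x\notin V_*$ with $2\le s(x)\le4\sigma$. Call a triple $(B,B',B'')$ of regular blocks \emph{thin} if $B\ne B'$ and
$$
|B\cap B'\cap B''|^2\le|V_*|\,|B\cap B'| .
$$

\begin{lemma}\label{lem:thin}
Let $x\in Z$. The number of thin triples of blocks through $x$ is $O(q^{-h/7}Q^3)$. If $x\in Y$, it is $O(q^{-h}Q^3)$.
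\end{lemma}

\begin{proof}
Choose $B,B',B''$ independently and uniformly among the $R=Q+O(1)$ blocks through $x$. Put $\mu(y)=(\lambda(x,y)-1)/R$. Then $0\le\mu\le1$, and $\sum_y\mu(y)=O(q^h)$ by (\ref{eq:mass}). Also
\begin{equation}\label{eq:prob}
\Pr[y\in B]=\mu(y)+1/R,\qquad \Pr[y\in B\cap B',\ B\ne B']\le2\mu(y)^2 .
\end{equation}
By Markov's inequality, for every $T>0$,
\begin{equation}\label{eq:markov}
\Pr[B\ne B',\ |B\cap B'|\ge Tq^h]=O(1/T).
\end{equation}
If $x\in Y$, Lemma~\ref{lem:rigid} shows that a thin triple has $|B\cap B'\cap B''|\ge q^h$, and hence $|B\cap B'|\ge q^{2h}/|V_*|$. So the second claim follows from (\ref{eq:markov}).

In general, put $\epsilon=q^{-h/7}$ and $A=\{y:\mu(y)\ge\epsilon\}$, so that $|A|=O(q^h/\epsilon)$. By (\ref{eq:prob}), the expectation of $|(B\cap B')\setminus A|\cdot1_{B\ne B'}$ is $O(\epsilon q^h)$. Recall that $|B\cap B'|\ge q^h$, and note that $\Pr[B=B']=1/R\le\epsilon$. Thus, outside an event of probability $O(\epsilon)$,
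$$
|B\cap B'|\le q^h/\epsilon,\qquad |B\cap B'\cap A|\ge q^h/2,\qquad |B\cap B''\cap A|\ge q^h/2 .
$$
Suppose that these inequalities hold and that the triple is thin. Then $|B\cap B'\cap B''|\le\tau$, where $\tau=(|V_*|q^h/\epsilon)^{1/2}$. A vector can be written in at most $\tau$ ways as the sum of a vector of $B\cap B'$ and a vector of $B\cap B''$. Hence $|B\cap(A+A)|\ge q^{2h}/(4\tau)$. On the other hand, (\ref{eq:prob}) and $R\ge q^h$ give
$$
\E\,|B\cap(A+A)|\le\sum_y\mu(y)+|A|^2/R=O(q^h\epsilon^{-2}).
$$
So this case has probability $O(\tau q^{-h}\epsilon^{-2})=O(q^{-h/2}\epsilon^{-5/2})=O(\epsilon)$.
\end{proof}

Let $\Sigma_H$ and $\Sigma_U$ be the sums of $|D|$ over the heavy cells and over the unstable cells, respectively.

\begin{lemma}\label{lem:unstable}
If $(\cP,\cP')$ is a uniformly random pair of distinct pencils of $\Pi$, then
$$
\E\,\Sigma_U\le O(JQ)+O(q^{-h/7})\,\E\,\Sigma_H .
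$$
\end{lemma}

\begin{proof}
Choose $\cP''\in\Pi$ uniformly and independently of $(\cP,\cP')$, and let $D=B\cap B'$ be an unstable cell. At most $(1-\gamma)Q(Q+1)$ pencils have a block containing $D$. So, with probability at least $\gamma/2$, no block of $\cP''$ contains $D$.

In that case the subspaces $D\cap B''$, $B''\in\cP''$, are proper subspaces which cover $D$. By Lemma~\ref{lem:plane}(b), any two of them meet inside $V_*$, so the product of their sizes is at most $|V_*||D|$. Hence $(B,B',B'')$ is thin for every $B''$ except possibly one, and at least half of the vectors of $D$ lie in blocks $B''$ giving thin triples.

No vector of $D$ has $s(x)=1$, since otherwise $D$ would be a centre and would lie in $Q+1$ blocks. As $D$ is not heavy, at most $|D|/4$ vectors of $D\setminus V_*$ have $s(x)>4\sigma$. Also $|V_*|\le|D|/8$. Therefore at least $|D|/8$ vectors of $D\cap Z$ lie on all three blocks of a thin triple from $\cP\times\cP'\times\cP''$.

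A given triple of blocks belongs to $\cP\times\cP'\times\cP''$ with probability $O(Q^{-3})$, and a vector of $Z$ lies in at most one cell. So Lemma~\ref{lem:thin} gives
$$
\E\,\Sigma_U=O\bigl(q^{-h}|Z|+q^{-h/7}|Z\setminus Y|\bigr).
$$
Here $q^{-h}|Z|=O(JQ)$. A vector $x\in Z\setminus Y$ lies in $B_0$ with probability $O(\deg(x)/Q^2)\le1/2$. Otherwise it lies in a heavy or unstable cell. Hence $|Z\setminus Y|\le2\,\E(\Sigma_H+\Sigma_U)$. Since $h$ is large, the resulting multiple of $\E\,\Sigma_U$ can be moved to the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix distinct pencils $\cP,\cP'\in\Pi$. For a subspace $D$ let $\alpha'(D)$ be the sum of $\alpha(y)$ over $D\setminus(Y\cup V_*)$. We claim that every cell satisfies
$$
e(D)\ge\rho\,(|D|-q^h)+\tfrac12\alpha'(D)-\tfrac12|X\cap D|+\delta(D),
$$
where
$$
\delta(D)=\begin{cases}
0&\text{if $D$ is stable and $\dim D=h$,}\\
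-O(1)&\text{if $D$ is stable and $\dim D>h$,}\\
|D|&\text{if $D$ is heavy,}\\
-(\rho+\sigma)|D|&\text{if $D$ is unstable.}
\end{cases}
$$
For stable cells $\alpha'(D)=0$, and the claim is either trivial or Lemma~\ref{lem:cost}. For heavy cells, $\alpha\le s$ gives $e(D)\ge\frac12\alpha'(D)+(\sigma/2-1)|D|$, and $\sigma/2-1\ge\rho+1$. For unstable cells $\alpha'(D)\le\sigma|D|$ and $e(D)\ge0$. In addition, $e(B_0)\ge\frac12\alpha'(B_0)$ by Lemma~\ref{lem:alpha}.

The cells and $B_0$ partition $V\setminus V_*$. Add all these inequalities, and use (\ref{eq:total}), (\ref{eq:supply}) and Lemma~\ref{lem:alpha}. The terms involving $|X|$ cancel, and we obtain
$$
tq^k-(J-1)q^k\ge\rho\,(J-1)q^k-O(JQ)+\Sigma_H-O(\Sigma_U).
$$
Now average over $(\cP,\cP')$. By Lemma~\ref{lem:unstable}, and since $h$ is large, the last two terms contribute at least $-O(JQ)$. Therefore
$$
t\ge(\rho+1)(J-1)-O(JQq^{-k})=(q^2+q)\theta_j-O(Jq^{-h}),
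$$
which is (\ref{eq:goal}). Since $j-h=3n-5k$, the theorem follows.
\end{proof}

\section{On the Density of $q$-Covering Designs}\label{sec:density}

Theorem~\ref{thm:BE} requires $k$ and $r$ to be fixed. Problem~6 of~\cite{Etz} asks what happens when they vary, and a similar question is raised in~\cite{BlEt}. We first treat large $k-r$ by choosing the map in Construction~\ref{con:field} at random.

\begin{lemma}\label{lem:random}
For all parameters, $\displaystyle\Delta_q(n,k,r)\le\frac{1+32\,q^{-(k-r+1)}}{1-q^{-(n-k)}}$.
\end{lemma}

\begin{proof}
Let $\phi$ be uniformly random. For a fixed hyperplane $H$, the induced map $\F_q^n\to\F_Q^{r+1}/H$ is a uniformly random linear map to an $m$-dimensional space, and its image has codimension $w(H)$. For $w\ge1$ it follows that
$$
\Pr[w(H)=w]\le\gauss{m}{w}q^{-wn}\le4q^{-w(k+w)} .
$$
By (\ref{eq:trivial}), each term of (\ref{eq:field}) has expectation at most
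$$
1+16\sum_{w\ge1}q^{-w(k-r+w)}\le1+32\,q^{-(k-r+1)} .
$$
There are fewer than $Q^r/(1-Q^{-1})$ terms. Now use (\ref{eq:covering}).
\end{proof}

\begin{lemma}\label{lem:reduce}
For $r\ge2$, $\Delta_q(n,k,r)\le\Delta_q(n-1,k-1,r-1)+4q^{-r}$.
\end{lemma}

\begin{proof}
Divide the inequality of Theorem~\ref{thm:rec} by the covering bound for $(n,k,r)$. This bound is at least $Q$ times the covering bound for $(n-1,k-1,r-1)$, and it is also at least $Q^r$. By (\ref{eq:trivial}), $\cC_q(n-1,k,r)\le4q^{-r}Q^r$.
\end{proof}

\begin{theorem}\label{thm:density}
For every $\varepsilon>0$ there is a $Q_0$ such that
$$
\cC_q(n,k,r)\le(1+\varepsilon)\gauss{n}{r}\Big/\gauss{k}{r}
$$
for all prime powers $q$ and all $1\le r\le k<n$ with $q^{n-k}\ge Q_0$.
\end{theorem}

\begin{proof}
By (\ref{eq:covering}) and (\ref{eq:trivial}), $\Delta_q\le\kappa_q$, and $\kappa_q\to1$ as $q\to\infty$. This leaves finitely many values of $q$. Fix one of them. We must show that $\Delta_q(n,k,r)\le1+\varepsilon$ for all large $m$.

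By Lemma~\ref{lem:random} there is a $d_0$ such that this holds when $k-r\ge d_0$ and $m\ge d_0$. Let $k-r<d_0$, and choose $r_0\ge1$ with $4q^{-r_0}\le\varepsilon/2$. If $r>r_0$, repeated use of Lemma~\ref{lem:reduce} lowers $r$ to $r_0$. It leaves $m$ and $k-r$ unchanged and costs at most $\sum_{i>r_0}4q^{-i}\le\varepsilon/2$. Only finitely many pairs $(k,r)$ now remain. By Theorem~\ref{thm:BE}, each of them has density at most $1+\varepsilon/2$ when $m$ is large.
\end{proof}

\begin{remark}
The hypothesis on $q^{n-k}$ is needed. For fixed $q$ and $m$, Theorem~\ref{thm:BU} gives $\Delta_q(k+m,k,1)\to1+Q^{-1}$ as $k\to\infty$. For sets and $k=r+1$, the analogous ratio was shown to be bounded by Pikhurko~\cite{Pik}.
\end{remark}

\section{Tables}\label{sec:tables}

Theorem~\ref{thm:upper} improves twelve upper bounds in the tables of~\cite{Etz}. They include the three cases singled out in Problem~3 of that paper, namely $(8,5,2)$, $(9,5,2)$ and $(10,6,2)$.

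\begin{center}
{\sf Bounds on $\cC_2(n,k,r)$}\\[1ex]
\begin{tabular}{|c||r|r|r|}
\hline
$(n,k,r)$ & lower bound \cite{Etz} & upper bound \cite{Etz} & Theorem~\ref{thm:upper}\\
\hline\hline
$(7,4,2)$ & 77 & 93 & 91\\
$(8,5,2)$ & 75 & 93 & 79\\
$(9,5,2)$ & 281 & 346 & 315\\
$(10,6,2)$ & 277 & 345 & 291\\
\hline
$(8,5,3)$ & 634 & 843 & 795\\
$(9,5,3)$ & 5325 & 6379 & 6147\\
$(9,6,3)$ & 609 & 829 & 683\\
$(10,6,3)$ & 4563 & 6365 & 5251\\
$(10,7,3)$ & 589 & 669 & 627\\
\hline
$(9,6,4)$ & 5143 & 7170 & 6571\\
$(10,7,4)$ & 4906 & 7003 & 5611\\
$(10,7,5)$ & 41428 & 59127 & 53259\\
\hline
\end{tabular}
\end{center}

The constant in Theorem~\ref{thm:main} was not optimized, and the theorem does not show that any of these small designs is optimal.

\section{Conclusion and Problems for Future Research}\label{sec:conclusion}

The range in which $\cC_q(n,k,2)$ is known exactly now extends from $k\ge2n/3$ down to $k\ge3n/5+c/5$. The last term of the formula is asymptotically correct whenever $2k-n\to\infty$, and the leading term of $\cC_q(n,k,r)$ is known whenever $q^{n-k}\to\infty$. The following questions remain open.

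\begin{enumerate}
\item Is $\cC_q(n,k,2)=M$ throughout the range $n/2<k<2n/3$, at least when $2k-n$ is large? We expect so. Our count loses $O(1)$ in each large cell, and removing this loss seems to require an exact treatment of the heavy cells.

\item Is Corollary~\ref{cor:2k} exact for large $k$? It is not exact for $k=3$, by the result of Cossidente and Pavese. When $n=2k$ there are no pencils, so our lower bound does not apply. The bounds $\cC_2(7,3,2)\le396$ and $\cC_2(8,4,3)\le6897$ of~\cite{Etz} are also not improved here.

\item Is Theorem~\ref{thm:upper} exact for $r\ge3$ when $j$ is small compared with $m$?

\item Is $\Delta_q(n,k,r)-1$ always at most an absolute constant times $q^{-(n-k)}$? By Lemma~\ref{lem:random} this holds when $k-r\ge n-k$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BeUe} A. Beutelspacher and J. Ueberberg, A characteristic property of geometric $t$-spreads in finite projective spaces, \emph{European J. Combin.} 12 (1991), 277--281.

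\bibitem{BlEt} S. R. Blackburn and T. Etzion, The asymptotic behavior of Grassmannian codes, \emph{IEEE Trans. Inform. Theory} 58 (2012), 6605--6609.

\bibitem{BlLa} A. Blokhuis and M. Lavrauw, Scattered spaces with respect to a spread in $\mathrm{PG}(n,q)$, \emph{Geom. Dedicata} 81 (2000), 231--243.

\bibitem{BEOVW} M. Braun, T. Etzion, P. R. J. \"Osterg{\aa}rd, A. Vardy and A. Wassermann, Existence of $q$-analogs of Steiner systems, \emph{Forum Math. Pi} 4 (2016), e7.

\bibitem{Eis} J. Eisfeld, On smallest covers of finite projective spaces, \emph{Arch. Math.} 68 (1997), 77--80.

\bibitem{EiMe} J. Eisfeld and K. Metsch, Blocking $s$-dimensional subspaces by lines in $\mathrm{PG}(2s,q)$, \emph{Combinatorica} 17 (1997), 151--162.

\bibitem{Etz} T. Etzion, Covering of subspaces by subspaces, \emph{Des. Codes Cryptogr.} 72 (2014), 405--421; arXiv:1111.4319.

\bibitem{EtVa} T. Etzion and A. Vardy, On $q$-analogs for Steiner systems and covering designs, \emph{Adv. Math. Commun.} 5 (2011), 161--176.

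\bibitem{GKP} D. M. Gordon, G. Kuperberg and O. Patashnik, New constructions for covering designs, \emph{J. Combin. Des.} 3 (1995), 269--284.

\bibitem{GrSa} B. Green and T. Sanders, Boolean functions with small spectral norm, \emph{Geom. Funct. Anal.} 18 (2008), 144--162.

\bibitem{KSS} P. Keevash, A. Sah and M. Sawhney, The existence of subspace designs, arXiv:2212.00870.

\bibitem{KNS} B. Kov\'acs, Z. L. Nagy and D. R. Szab\'o, Blocking planes by lines in $\mathrm{PG}(n,q)$, arXiv:2410.07937.

\bibitem{Met} K. Metsch, Blocking subspaces by lines in $\mathrm{PG}(n,q)$, \emph{Combinatorica} 24 (2004), 459--486.

\bibitem{Pav} F. Pavese, On $q$-covering designs, \emph{Electron. J. Combin.} 27 (2020), P1.35.

\bibitem{Pik} O. Pikhurko, Constructions of Tur\'an systems that are tight up to a multiplicative constant, arXiv:2406.07443.

\end{thebibliography}

\end{document}
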